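\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sn}{\mathbb{S}^n}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Diam}{Diam}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem*{theoA}{Theorem A}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\par\nopagebreak\smallskip}

\title{Pinching of the $n$-th eigenvalue in positive Ricci curvature:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of E.~Aubry's sphere theorem: a complete $n$-manifold with $\Ric\geq n-1$ and $\lambda_n\leq n+\epsilon$, $\epsilon$ small, lies within Gromov--Hausdorff distance $C(n)\epsilon^{\beta(n)}$ of the unit sphere, and hence is diffeomorphic to it. The proof gives $\beta(n)=1/n$, as well as bounds linear in $\epsilon$ for $\lambda_{n+1}-n$ and for the volume deficit.

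\medskip
Nous donnons une preuve courte du th\'eor\`eme de la sph\`ere d'E.~Aubry, qui porte sur le pincement $\lambda_n\leq n+\epsilon$ en courbure $\Ric\geq n-1$. Elle majore la distance de Gromov--Hausdorff \`a la sph\`ere par $C(n)\epsilon^{1/n}$, et $\lambda_{n+1}-n$ ainsi que le d\'efaut de volume par $C(n)\epsilon$.
\end{abstract}

\section{Introduction}

{\bf Standing assumption: $(M,g)$ is complete, connected and without boundary, $\dim M=n\geq2$, and $\Ric\geq n-1$.}
Three classical theorems compare $M$ with the unit sphere $\sn$. By Myers' theorem, $M$ is compact and $\Diam M\leq\pi$. By the Bishop--Gromov theorem,
\begin{equation}\label{BG}
\Vol M\leq\Vol\sn\qquad\text{and}\qquad \mu\bigl(B(x,r)\bigr)\geq b(r),
\end{equation}
where $\mu=dv_g/\Vol M$ and $b(r)$ is the proportion of $\sn$ covered by a ball of radius $r$. By Lichnerowicz's theorem, the eigenvalues $0=\lambda_0<\lambda_1\leq\lambda_2\leq\dots$ of $-\Delta=-\operatorname{div}\nabla$, repeated according to multiplicity, satisfy $\lambda_1\geq n$.

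What can be said when such bounds are nearly attained? T.~Colding \cite{Co1,Co2} proved that $M$ has almost maximal volume exactly when it is Gromov--Hausdorff close to $\sn$. P.~Petersen \cite{Pe} added the equivalent condition that $\lambda_{n+1}$ be close to $n$. A gap in his argument \cite{Pe2} was filled by E.~Aubry \cite{Au} and by J.~Bertrand \cite{Ber}. The differentiable structure is then determined by the following result.

\begin{theo}[J.~Cheeger--T.~Colding, {\cite[Theorem A.1.12]{CC}}]\label{CC}
If closed Riemannian $n$-manifolds $M_k$ with a common lower bound on the Ricci curvature converge in the Gromov--Hausdorff sense to a closed Riemannian $n$-manifold $N$, then all but finitely many $M_k$ are diffeomorphic to $N$.
\end{theo}

Aubry discovered that $n$ eigenvalues are enough. He proved that $d_{GH}(M,\sn)\leq C(n)(\lambda_n-n)^{\beta(n)}$ for some $\beta(n)>0$ when $\lambda_n-n$ is small \cite[Theorem A]{Au}. Our purpose is to give a short proof of this theorem, in the following sharper form.

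\begin{theoA}
There are constants $\epsilon(n)>0$ and $C(n)>0$ such that, if $\lambda_n(M)\leq n+\epsilon$ with $0\leq\epsilon\leq\epsilon(n)$, then
$$d_{GH}(M,\sn)\leq C(n)\,\epsilon^{1/n}$$
and $M$ is diffeomorphic to $\sn$. Moreover
$$\lambda_{n+1}(M)\leq n+C(n)\epsilon\qquad\text{and}\qquad\Vol M\geq\bigl(1-C(n)\epsilon\bigr)\Vol\sn.$$
\end{theoA}

\begin{remark}
The argument of \cite{Au} gives $\lambda_{n+1}\leq n+C(n)\sqrt\epsilon$ and an exponent $\beta(n)$ of order $n^{-3}$. M.~Aino's extension \cite{Ai1} to an arbitrary lower Ricci bound gives $\beta(n)=1/(1000n^2)$. See also S.~Honda \cite{Ho} for an approach through Cheeger--Colding theory.
\end{remark}

The proofs in \cite{Au,Ai1} have two long parts. To gain an eigenvalue, they transfer the problem to a connection Laplacian on $TM\oplus\R$ and then transfer it back. To control distances, they follow Petersen's method which, like Bertrand's, integrates a Hessian estimate along almost all geodesics. We use neither device. The missing function is obtained from the Jacobian $J=*(df_1\wedge\dots\wedge df_n)$ of the first $n$ eigenfunctions, and one instance of Stokes' formula serves for its orthogonality relations, for its energy, and for the degree of the resulting map $\Phi:M\to\sn$. Distances are controlled by a volume count with two balls: $\Phi$ is onto and stretches very little, so it cannot afford to shrink anything.

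Besides the three comparison theorems above, we use only Bochner's formula, the Li--Yau Harnack inequality and elementary degree theory \cite{Mi}. As in \cite{Au}, Theorem~\ref{CC} serves only to deduce the diffeomorphism from the distance estimate.

\medskip
\noindent{\sc Plan of the article:}
Section~2 contains the analytic estimates. In Section~3 we study the map $\Phi$ defined by $n+1$ functions. In Section~4 we construct the last of these functions from the other $n$ and compute the degree of $\Phi$. Theorem~A is proved in Section~5, and Section~6 discusses its sharpness. Borrowed ideas are credited where they are used.

\section{Estimates on eigenfunctions with eigenvalue near $n$}

Integrals of functions and $L^2$ norms are taken with respect to the probability measure $\mu$. The letter $C$ denotes positive constants that depend only on $n$, and $O(t)$ is a quantity of norm at most $Ct$. A number is \emph{small} if it is positive and less than a suitable constant depending only on $n$.

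\step{Two mean value inequalities:}

The following consequences of the Harnack inequality are standard.

\begin{lemma}\label{mean}
Let $v\geq0$ be a smooth function on $M$ and $\kappa\geq0$ a constant.

\noindent$(i)$ If $\Delta v\leq\kappa$ and $v$ vanishes somewhere, then $\int v\leq C\kappa$.

\noindent$(ii)$ If $\Delta v\geq-2(n+1)v$, then $\max v\leq C\int v$.
\end{lemma}

\begin{proof}
Let $P_t=e^{t\Delta}$. On a closed manifold with $\Ric\geq0$, the inequality of P.~Li and S.-T.~Yau \cite{LY} states that
$$P_sv(x)\leq (t/s)^{n/2}\,e^{d(x,y)^2/4(t-s)}\,P_tv(y)\qquad(0<s<t).$$
As $\Diam M\leq\pi$, we have $P_1v(x)\leq CP_2v(y)$ for all $x,y$. Since $P_t$ preserves integrals, integration in $x$ or in $y$ gives
$$\int v\leq CP_2v\qquad\text{and}\qquad P_1v\leq C\int v\qquad\text{everywhere on }M.$$
Finally $\partial_tP_tv=P_t\Delta v$, so that $P_2v\leq v+2\kappa$ in case $(i)$ and $v\leq e^{2(n+1)}P_1v$ in case $(ii)$.
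\end{proof}

\step{Gradient and Hessian:}

Let $E_\eta$ be the span of the eigenfunctions with eigenvalue in $[n,n+\eta]$. We call a function $f$ \emph{normalized} if $\int f^2=\frac1{n+1}$, and a family $(f_i)$ \emph{normalized} if $\int f_if_j=\frac{\delta_{ij}}{n+1}$. The model is the family of coordinate functions of $\sn$, which satisfy $f^2+|\nabla f|^2=1$ and $\nabla^2f+fg=0$.

\begin{lemma}\label{estim}
If $\eta$ is small, every normalized $f\in E_\eta$ satisfies
$$f^2+|\nabla f|^2\leq1+C\eta\quad\text{on }M,\qquad\int|\nabla^2f+fg|^2\leq C\eta.$$
\end{lemma}

\begin{proof}
Put $Q_f=f^2+|\nabla f|^2$. Let $A$ be the maximum of $Q_f(x)$ over all $x\in M$ and all normalized $f$ in the finite-dimensional space $E_\eta$. For such an $f$, the function $w=\Delta f+nf$ lies in $E_\eta$ and $\|w\|_2\leq\eta\|f\|_2$, so $Q_w\leq\eta^2A$. Bochner's formula, the bound $\Ric\geq n-1$ and the Cauchy--Schwarz inequality give
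\begin{equation}\label{bochner}
\begin{aligned}
\tfrac12\Delta Q_f&\geq|\nabla^2f|^2+\langle\nabla f,\nabla\Delta f\rangle+n|\nabla f|^2+f\Delta f\\
&=|\nabla^2f+fg|^2+\langle\nabla f,\nabla w\rangle-fw\ \geq\ |\nabla^2f+fg|^2-\eta A.
\end{aligned}
\end{equation}
Choose $f$ with $\max Q_f=A$. Lemma~\ref{mean}$(i)$, applied to $v=A-Q_f$, gives $A-\int Q_f\leq C\eta A$. Since $\int Q_f\leq1+\eta$ and $\eta$ is small, $A\leq1+C\eta$. The Hessian bound follows, for every normalized $f$, by integrating \eqref{bochner}.
\end{proof}

\begin{remark}
The pointwise bound is obtained in \cite{Au} by Moser iteration, with $\sqrt\eta$ in place of $\eta$. The Hessian bound goes back to \cite{Co1}.
\end{remark}

\section{The map defined by $n+1$ functions}

Let $\eta$ be small and let $F=(f_0,\dots,f_n)$ be a normalized family in $E_\eta$. Following \cite{Pe,Au}, we consider
$$\Phi=F/|F|:M\to\sn.$$

\step{$\Phi$ exists and stretches very little:}

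\begin{lemma}\label{lip}
We have $|F|^2=1+O(\eta)$ on $M$, and $\Phi$ is $(1+C\eta)$-Lipschitz.
\end{lemma}

\begin{proof}
Let $A=1+C\eta$ be the pointwise bound of Lemma~\ref{estim}. It applies to $\langle a,F\rangle$ for every unit vector $a\in\R^{n+1}$. Hence $|F|^2\leq A$ and $|dF(X)|^2\leq A|X|^2$ for all $X\in TM$. As above, $|\Delta f_i+nf_i|\leq\eta\sqrt A$, so
\begin{align*}
\tfrac12\Delta|F|^2&=\sum_{i=0}^n\Bigl(f_i^2+|\nabla f_i|^2+f_i(\Delta f_i+nf_i)\Bigr)-(n+1)|F|^2\\
&\leq(n+1)\bigl((1+\eta)A-|F|^2\bigr).
\end{align*}
Thus Lemma~\ref{mean}$(ii)$ applies to $v=(1+\eta)A-|F|^2\geq0$. Since $\int|F|^2=1$, it gives $v\leq C\eta$, which is the first claim. The second follows from $|d\Phi(X)|\leq|dF(X)|/|F|$.
\end{proof}

\step{If $\Phi$ is onto, it almost preserves distances:}

The next lemma is a quantitative instance of Lipschitz--volume rigidity; compare \cite{BBCG,LW}.

\begin{lemma}\label{balls}
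Let $\Psi:M\to\sn$ be surjective and $L$-Lipschitz, with $1\leq L\leq2$. Then, for all $p,q\in M$,
$$\bigl|d\bigl(\Psi(p),\Psi(q)\bigr)-d(p,q)\bigr|\leq C(L-1)^{1/n}.$$
In particular $d_{GH}(M,\sn)\leq C(L-1)^{1/n}$.
\end{lemma}

\begin{proof}
Put $\ell=d(\Psi(p),\Psi(q))$. Clearly $\ell\leq d(p,q)+\pi(L-1)$. Suppose that $d(p,q)=\ell+2s$ with $s>0$, and put $r=\ell+s$. The open balls $B(p,r)$ and $B(q,s)$ are disjoint, and $\Psi$ maps both of them into $B(\Psi(p),Lr)$. The rest of $\sn$ is therefore covered by the image of the rest of $M$. Since $\Psi$ multiplies volumes by at most $L^n$, \eqref{BG} gives
$$1-b(Lr)\leq L^n\bigl(1-b(r)-b(s)\bigr)\leq L^n-b(r)-b(s).$$
As $b$ is Lipschitz and $r,s\leq\pi$, we obtain
$$s^n/C\leq b(s)\leq L^n-1+b(Lr)-b(r)\leq C(L-1).$$
\end{proof}

\section{Construction of the missing function}

In this section $M$ is oriented, $\epsilon$ is small and $(f_1,\dots,f_n)$ is a normalized family in $E_\epsilon$. Tangent vectors are written as columns in a positive orthonormal frame, and we set
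$$J=\det(\nabla f_1,\dots,\nabla f_n).$$
If $f_1,\dots,f_n$ are $n$ of the coordinates of $\sn$, then $J$ is the remaining one, up to sign.

\step{An integration by parts:}

For a smooth function $u$, expansion along the first column gives
$$D(u):=\det\begin{pmatrix}u&f_1&\cdots&f_n\\ \nabla u&\nabla f_1&\cdots&\nabla f_n\end{pmatrix}=uJ+\langle\nabla u,Z\rangle,$$
where the vector field $Z$ is defined by
\begin{equation}\label{Z}
\langle X,Z\rangle=-\sum_{i=1}^nf_i\det(\nabla f_1,\dots,\nabla f_{i-1},X,\nabla f_{i+1},\dots,\nabla f_n).
\end{equation}
By Stokes' formula, the exact form $df_1\wedge\dots\wedge d(uf_i)\wedge\dots\wedge df_n$ has integral zero. So, for $X=\nabla u$, each of the $n$ summands in \eqref{Z} has integral $-\int uJ$, and
\begin{equation}\label{stokes}
\int\langle\nabla u,Z\rangle=n\int uJ,\qquad\text{that is,}\qquad\int D(u)=(n+1)\int uJ.
\end{equation}

\step{$J$ is almost an eigenfunction:}

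\begin{lemma}\label{jac}
The function $J$ is $L^2$-orthogonal to $1,f_1,\dots,f_n$, and
$$\int J^2=\frac1{n+1}+O(\epsilon),\qquad\int|\nabla J|^2=\frac n{n+1}+O(\epsilon).$$
\end{lemma}

\begin{proof}
Taking $u=1$ in \eqref{stokes} gives $\int J=0$. Taking $u=f_i$ gives $\int f_iJ=0$, because $D(f_i)=0$.

Let $G$ be the $n\times n$ matrix with entries $G_{ij}=f_if_j+\langle\nabla f_i,\nabla f_j\rangle$. By Lemma~\ref{estim}, $0\leq G\leq AI$ with $A=1+C\epsilon$. Also $\int\tr G\geq n$, since $\int|\nabla f_i|^2\geq\frac n{n+1}$. The norm of the nonnegative matrix $AI-G$ is at most its trace, so $\int|G-I|\leq C\epsilon$. The determinant is Lipschitz on bounded sets of matrices, hence
\begin{align*}
J^2&=\det(G_{ij}-f_if_j)=1-\sum_{i=1}^nf_i^2+O(|G-I|),\\
J^2+|Z|^2&=\det G=1+O(|G-I|).
\end{align*}
The first line uses $\det(\delta_{ij}-f_if_j)=1-\sum f_i^2$. The second is the Cauchy--Binet formula for the last $n$ columns of the matrix defining $D$. Integrating, we find
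$$\int J^2=\frac1{n+1}+O(\epsilon),\qquad\int|Z|^2=\frac n{n+1}+O(\epsilon).$$

Now put $H_i=\nabla^2f_i+f_ig$, so that $\nabla_X\nabla f_i=-f_iX+H_i(X)$. Differentiate $J$ column by column. The terms $-f_iX$ add up to \eqref{Z}, and the gradients are bounded, so $|\nabla J-Z|\leq C\sum|H_i|$. Lemma~\ref{estim} gives $\int|\nabla J-Z|^2\leq C\epsilon$. By \eqref{stokes} with $u=J$,
$$\int|\nabla J|^2=\int|\nabla J-Z|^2+2n\int J^2-\int|Z|^2=\frac n{n+1}+O(\epsilon).$$
\end{proof}

\begin{remark}
The idea of gaining an eigenvalue by an exterior product is due to Aubry \cite[\S6]{Au}, who applies it to eigensections of $TM\oplus\R$. The pair $(J,Z)$ is the same product for the sections $(f_i,\nabla f_i)$. For a pinching problem modelled on products, Aino \cite{Ai2} gains an eigenvalue by pairing a wedge of differentials of eigenfunctions with an almost parallel form. Projection onto $E_\eta$, used next, also appears in \cite{Ber,Ai1}.
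\end{remark}

\step{The completed family defines a map of degree $1$:}

\begin{proposition}\label{degree}
There is a constant $K=K(n)\geq1$ with the following property. Let $h$ be the $L^2$-orthogonal projection of $J$ onto $E_{K\epsilon}$. Then $h\neq0$, and $f_0=h/(\sqrt{n+1}\,\|h\|_2)$ completes $(f_1,\dots,f_n)$ to a normalized family $F=(f_0,\dots,f_n)$ in $E_{K\epsilon}$. The map $\Phi=F/|F|$ has degree $1$, and $\Vol M\geq(1-C\epsilon)\Vol\sn$.
\end{proposition}

\begin{proof}
Let $c_j$ be the coefficients of $J$ in an orthonormal basis of eigenfunctions. By Lemma~\ref{jac}, $c_0=0$ and $\sum_{j\geq1}(\lambda_j-n)c_j^2\leq C_0\epsilon$ for some $C_0=C_0(n)\geq1$. All the terms are nonnegative, so $K\epsilon\|J-h\|_2^2\leq C_0\epsilon$. With $K=2(n+1)C_0$ we get
$$(n+1)\|h\|_2^2\geq(n+1)\|J\|_2^2-\tfrac12\geq\tfrac14.$$
For $i\geq1$ we have $f_i\in E_{K\epsilon}$, so $\int hf_i=\int Jf_i=0$. Thus $F$ is normalized, and Lemma~\ref{lip} applies with $\eta=K\epsilon$.

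The pull-back by $\Phi$ of the volume form of $\sn$ is
$$|F|^{-n-1}\sum_{i=0}^n(-1)^if_i\,df_0\wedge\dots\wedge\widehat{df_i}\wedge\dots\wedge df_n=|F|^{-n-1}D(f_0)\,dv_g.$$
Here $|F|=1+O(\epsilon)$, and $|D(f_0)|\leq C$ by Lemma~\ref{estim}. So \eqref{stokes} with $u=f_0$ gives
$$\deg\Phi\,\frac{\Vol\sn}{\Vol M}=(n+1)\int f_0J+O(\epsilon)=\sqrt{n+1}\,\|h\|_2+O(\epsilon)\geq\tfrac12-C\epsilon>0.$$
Hence $\deg\Phi\geq1$. On the other hand $\Phi$ is $(1+C\epsilon)$-Lipschitz, so
$$\deg\Phi\,\Vol\sn\leq(1+C\epsilon)^n\Vol M<2\Vol\sn.$$
This gives both $\deg\Phi=1$ and the volume bound.
\end{proof}

\section{Proof of Theorem A}

We may assume $\epsilon>0$, since the case $\epsilon=0$ follows by letting $\epsilon$ tend to $0$. By hypothesis, $E_\epsilon$ contains a normalized family $(f_1,\dots,f_n)$.

\step{$M$ is orientable:}

We use the parity argument from the last remark of \cite[\S6]{Au}. Suppose that $M$ is not orientable. Its orientation cover $\rho:\widetilde M\to M$ then satisfies the standing assumption. Apply Proposition~\ref{degree} on $\widetilde M$ to the functions $f_i\circ\rho$. We obtain a map $\Phi=(\Phi_0,\dots,\Phi_n):\widetilde M\to\sn$ of degree~$1$.

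The deck involution $\sigma$ preserves each $f_i\circ\rho$ and reverses the orientation, so $J\circ\sigma=-J$. Being an isometry, it commutes with the projection onto $E_{K\epsilon}$, so $f_0\circ\sigma=-f_0$. Consequently $\Phi_0\circ\sigma=-\Phi_0$, while $(\Phi_1,\dots,\Phi_n)=\varphi\circ\rho$ for a smooth map $\varphi:M\to\R^n$.

By Sard's theorem, $\varphi$ has a regular value $z$ with $|z|<1$. Then $y=(\sqrt{1-|z|^2},z)$ is a regular value of $\Phi$, and each point of $\varphi^{-1}(z)$ has exactly one lift in $\Phi^{-1}(y)$. Thus $\#\varphi^{-1}(z)=\#\Phi^{-1}(y)$ is odd. But $M$ is closed and $\varphi$ is not onto, so $\varphi$ has degree $0$ modulo $2$. This is a contradiction.

\step{Conclusion:}

We can now orient $M$ and apply Proposition~\ref{degree} to $M$ itself. It gives the volume bound, and also $\dim E_{K\epsilon}\geq n+1$, that is, $\lambda_{n+1}\leq n+K\epsilon$. The map $\Phi$ is onto because its degree is $1$, and it is $(1+C\epsilon)$-Lipschitz by Lemma~\ref{lip}. By Lemma~\ref{balls} it distorts distances by at most $C\epsilon^{1/n}$, and $d_{GH}(M,\sn)\leq C\epsilon^{1/n}$.

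Finally, Theorem~\ref{CC} with $N=\sn$ provides $\delta(n)>0$ such that $d_{GH}(M,\sn)\leq\delta(n)$ forces $M$ to be diffeomorphic to $\sn$. It remains to decrease $\epsilon(n)$ so that $C\epsilon(n)^{1/n}\leq\delta(n)$.\qed

\begin{remark}
As in \cite{Au}, the approximation $\Phi$ is explicit, and all the constants in the distance estimate are computable.
\end{remark}

\section{Sharpness of Theorem A}

The index $n$ cannot be lowered. Aubry \cite[\S7]{Au} constructs metrics on $\sn$ with $\Ric\geq n-1$ and $\lambda_{n-1}\to n$ which collapse to a hemisphere of dimension $n-1$.

The bounds on $\lambda_{n+1}$ and on the volume have the best possible order in $\epsilon$. Indeed, the round sphere of radius $(1+\epsilon/n)^{-1/2}$ has $\lambda_n=\lambda_{n+1}=n+\epsilon$ and volume $(1+\epsilon/n)^{-n/2}\Vol\sn$. We do not claim that the exponent $1/n$ in the distance estimate is optimal.

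\begin{thebibliography}{99}

\bibitem{Ai1} {\sc M.~Aino}, {\em Sphere theorems and eigenvalue pinching without positive Ricci curvature assumption}, arXiv:1808.05317.

\bibitem{Ai2} {\sc M.~Aino}, {\em Lichnerowicz--Obata estimate, almost parallel $p$-form and almost product manifolds}, arXiv:1904.06533.

\bibitem{Au} {\sc E.~Aubry}, {\em Pincement sur le spectre et le volume en courbure de Ricci positive}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 38} (2005), p.~387--405. We refer to the version arXiv:math/0505408.

\bibitem{Ber} {\sc J.~Bertrand}, {\em Pincement spectral en courbure de Ricci positive}, Comment. Math. Helv. {\bf 82} (2007), p.~323--352.

\bibitem{BBCG} {\sc L.~Bessi\`eres, G.~Besson, G.~Courtois, S.~Gallot}, {\em Differentiable rigidity under Ricci curvature lower bound}, Duke Math. J. {\bf 161} (2012), p.~29--67.

\bibitem{CC} {\sc J.~Cheeger, T.~Colding}, {\em On the structure of spaces with Ricci curvature bounded below.~I}, J. Differential Geom. {\bf 46} (1997), p.~406--480.

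\bibitem{Co1} {\sc T.~Colding}, {\em Shape of manifolds with positive Ricci curvature}, Invent. Math. {\bf 124} (1996), p.~175--191.

\bibitem{Co2} {\sc T.~Colding}, {\em Large manifolds with positive Ricci curvature}, Invent. Math. {\bf 124} (1996), p.~193--214.

\bibitem{Ho} {\sc S.~Honda}, {\em Ricci curvature and almost spherical multi-suspension}, Tohoku Math. J. {\bf 61} (2009), p.~499--522.

\bibitem{LW} {\sc N.~Li, F.~Wang}, {\em Lipschitz-volume rigidity on limit spaces with Ricci curvature bounded from below}, arXiv:1310.8373.

\bibitem{LY} {\sc P.~Li, S.-T.~Yau}, {\em On the parabolic kernel of the Schr\"odinger operator}, Acta Math. {\bf 156} (1986), p.~153--201.

\bibitem{Mi} {\sc J.~Milnor}, {\em Topology from the differentiable viewpoint}, University Press of Virginia (1965).

\bibitem{Pe} {\sc P.~Petersen}, {\em On eigenvalue pinching in positive Ricci curvature}, Invent. Math. {\bf 138} (1999), p.~1--21.

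\bibitem{Pe2} {\sc P.~Petersen}, Erratum to \cite{Pe}, Invent. Math. {\bf 155} (2004), p.~223.

\end{thebibliography}
\end{document}
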